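\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newcommand{\Proof}{{\em{Proof. }}}
\newcommand{\QED}{\ \hfill \rule{2mm}{2.25mm} \par \medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\numberwithin{equation}{section}

\title{A Short Proof of the Convexity Theorem \\
for the Sublevel Sets of the Witten Spinor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Finster's theorem that the Dirichlet integral of the
norm of a Witten spinor over its sublevel sets is a convex function of the
level, whose derivative is given by the mass function. One integration by
parts produces a supporting line at every level, and both assertions are read
off from it. Neither Sard's lemma nor the co-area formula is needed.
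Combined with the refined Kato inequality, the same computation yields a
stronger convexity statement with an optimal exponent.
\end{abstract}

\section{Introduction and Statement of Results} \label{sec1}
In general relativity, a time-symmetric isolated system is modeled by an
asymptotically flat manifold of non-negative scalar curvature. If the manifold
is spin, Witten's argument~\cite{W} expresses the total mass as the integral of
a non-negative density formed from a harmonic spinor~$\psi$. It is natural to
ask how this density is distributed. Finster~\cite{F} studied this question on
the sublevel sets of~$\phi=|\psi|$. His main result is that the Dirichlet
integral of~$\phi$ over~$\{\phi<\tau\}$ is convex in~$\tau$, with derivative
equal to the enclosed mass divided by~$\tau$ (see also the survey~\cite{FN}).
His proof, the only one known to us, works on the level surfaces. It shows
that~$\phi$ is subharmonic, selects regular levels by Sard's lemma, and applies
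Gauss' theorem twice to compute the flux of~$D\phi$ through them. The co-area
formula then relates this flux to the Dirichlet integral.

Here we replace these steps by one integration by parts on the whole manifold,
against an explicit weight. No level surface appears, and regular and singular
values are treated alike. We never take second derivatives of~$\phi$, so that
no information is needed on the zeros of~$\psi$, where~$\phi$ may fail to be
smooth. The technique of testing with a truncated weight is classical; it is
used for example to derive the monotonicity formula for minimal
submanifolds~\cite[\S17]{S}. The positivity which we exploit is the one behind
the subharmonicity observed in~\cite{F}. Our contribution is a choice of weight
which gives the convexity and the derivative at once.

Let us fix the setting, which is that of~\cite{F}. Throughout, $(M^n,g)$,
$n \geq 3$, is a complete Riemannian spin manifold whose scalar curvature~$s$
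is {\em{non-negative}} and integrable. It is {\em{asymptotically flat}} with
one end, meaning that the complement of a compact set is diffeomorphic to the
exterior of a ball in~$\R^n$, with
\[ g_{ij} \;=\; \delta_{ij} + {\mathcal{O}}(r^{2-n}) \:,\qquad
\partial_k g_{ij} \;=\; {\mathcal{O}}(r^{1-n}) \:,\qquad
\partial_{kl} g_{ij} \;=\; {\mathcal{O}}(r^{-n}) \:. \]
We write~$\D$ for the Dirac operator, $\nabla$ for the spin connection and~$D$
for the gradient. By~\cite{PT, B}, every constant spinor~$\psi_0$ in the end
determines a unique smooth solution of
\[ \D \psi \;=\; 0 \:,\qquad \lim_{|x| \rightarrow \infty} \psi(x) \;=\; \psi_0 \:, \]
the {\em{Witten spinor}}. We normalize by~$|\psi_0|=1$. This is no restriction,
because Theorem~\ref{thm1} below is invariant under rescalings of~$\psi$ and is
trivial for~$\psi=0$. Setting
\[ \phi \;=\; |\psi| \:,\qquad e \;=\; |\nabla \psi|^2 + \frac{s}{4}\, |\psi|^2 \:, \]
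the Lichnerowicz-Weitzenb\"ock formula~$\D^2 = -\nabla^2 + \frac{s}{4}$ gives
\beq \label{div}
\frac{1}{2}\, \Delta (\phi^2) \;=\; e \:.
\eeq
Witten's identity~\cite{W, PT, B} states that~$\int_M e\, d\mu_M$ equals the
suitably normalized {\em{total mass}}~$m$. For Theorem~\ref{thm1} we only need
that~$e$ is integrable.

The function~$\phi$ is locally Lipschitz, and it is smooth where it is
positive. Its zeros are minima, so its gradient vanishes there whenever it
exists; accordingly, we set~$D\phi=0$ on the zero set. From
$\phi\, D\phi = {\mbox{Re}} \langle \nabla \psi, \psi \rangle$ and~$s \geq 0$
we get the {\em{Kato inequality}} in the form
\beq \label{kato}
|D\phi|^2 \;\leq\; |\nabla \psi|^2 \;\leq\; e \:.
\eeq
Finally, we let~$\tau_0 = \inf_M \phi$ and~$\tau_1 = \sup_M \phi$, and we define
\[ \Omega(\tau) \;=\; \{ \phi < \tau \} \:,\qquad
m(\tau) \;=\; \int_{\Omega(\tau)} e\: d\mu_M \:,\qquad
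F(\tau) \;=\; \int_{\Omega(\tau)} |D\phi|^2\, d\mu_M \:. \]
We shall prove~\cite[Theorem~1.1]{F} in the following form, in which ``almost
all'' is improved to ``all but countably many''.

\begin{Thm} \label{thm1}
The function~$F$ is convex on~$[\tau_0, \tau_1]$. For all but countably
many~$\tau$ in this interval, $F$ is differentiable at~$\tau$ and
\[ F'(\tau) \;=\; \frac{m(\tau)}{\tau} \:. \]
\end{Thm}
The complete proof is given in Section~\ref{sec2}. In Section~\ref{sec3} we
change one exponent in the weight and obtain the following refinement.

\begin{Thm} \label{thm2}
Let~$\kappa = \frac{n}{n-1}$. On~$(0,1)$, the function~$F$ is convex in the
variable~$\tau^\kappa$, and~$m(\tau)/\tau^\kappa$ is non-decreasing.
In particular,
\beq \label{decay}
\kappa\, F(\tau) \;\leq\; m(\tau) \;\leq\; m\, \tau^\kappa
\qquad {\mbox{for all~$\tau \in (0,1]$}}\:.
\eeq
The exponent in the last inequality cannot be increased.
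\end{Thm}

\section{Sublevel Set Analysis} \label{sec2}
By~(\ref{div}), the smooth function~$\phi^2$ is subharmonic. Since it tends to
one at infinity, the maximum principle gives~$\tau_1=1$, and the
sets~$\{\phi \leq \tau\}$ with~$\tau<1$ are compact. We may therefore
integrate~(\ref{div}) against functions of~$\phi$ as follows.

\begin{Lemma} \label{lemma1}
Let~$w : [0,1] \rightarrow \R$ be continuous up to finitely many jumps and
vanish near~$0$ and~$1$. Then, with~$W(t) = \int_t^1 w(u)\, du$,
\beq \label{test}
\int_M W(\phi)\: e\: d\mu_M \;=\; \int_M w(\phi)\, \phi\, |D\phi|^2\, d\mu_M \:.
\eeq
\end{Lemma}
\Proof If~$w$ is continuous, then~$W(\phi)$ is a compactly supported
$C^1$-function, because~$W$ is constant near~$0$ and vanishes near~$1$.
Multiplying~(\ref{div}) by~$W(\phi)$ and integrating by parts
gives~(\ref{test}). A general~$w$ is the limit, at every point, of uniformly
bounded continuous functions vanishing near~$0$ and~$1$ (interpolate linearly
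on both sides of each jump). By~(\ref{kato}), all integrands are dominated by a
fixed multiple of~$e$, so that~(\ref{test}) passes to the limit.
\QED

To motivate our choice of~$W$, suppose for a moment that~$\psi$ has no zeros.
Then we could take~$W(t) = (\tau/t-1)_+$, and~(\ref{test}) would become
\[ F(\tau) \;=\; \int_M (\tau-\phi)_+\: \frac{e - |D\phi|^2}{\phi}\: d\mu_M \:, \]
which is visibly convex in~$\tau$. In general, the pole of this weight at~$t=0$
is an obstacle. We cancel it by subtracting a multiple of the corresponding
weight for a second level~$\sigma$. This also brings in the mass
function~$m(\sigma)$.

\medskip \noindent
{\em{Proof of Theorem~\ref{thm1}. }}
Let~$\sigma, \tau \in (0,1)$, in either order, and set
$\theta = \chi_{[0,\tau)} - \chi_{[0,\sigma)}$, where~$\chi$ is the
characteristic function. Then
\beq \label{theta}
(\tau-t)\, \theta(t) \;\geq\; 0 \qquad {\mbox{and}} \qquad
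\int_M \theta(\phi)\, |D\phi|^2\, d\mu_M \;=\; F(\tau)-F(\sigma) \:.
\eeq
The function~$\theta$ vanishes near~$0$ and~$1$, and products with~$\theta$ are
understood to be zero there. We choose~$w(t) = \tau\, \theta(t)/t^2$, so that
for~$t>0$,
\[ W(t) \;=\; \Big( \frac{\tau}{t} - 1 \Big)_{\!+}
- \Big( \frac{\tau}{t} - \frac{\tau}{\sigma} \Big)_{\!+}
\;=\; \Big( \frac{\tau}{\sigma} - 1 \Big)\, \chi_{[0,\sigma)}(t)
+ \Big( \frac{\tau}{t} - 1 \Big)\, \theta(t) \:. \]
The last expression is also valid at~$t=0$. Thus~(\ref{test}) reads
\[ \Big( \frac{\tau}{\sigma} - 1 \Big)\, m(\sigma)
+ \int_M \Big( \frac{\tau}{\phi} - 1 \Big)\, \theta(\phi)\: e\: d\mu_M
\;=\; \int_M \frac{\tau}{\phi}\: \theta(\phi)\, |D\phi|^2\, d\mu_M \:. \]
On the right we write~$\tau/\phi = 1 + (\tau/\phi-1)$ and use~(\ref{theta}).
This gives
\beq \label{taylor}
F(\tau) - F(\sigma) - \frac{m(\sigma)}{\sigma}\, (\tau-\sigma) \;=\;
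\int_M \Big( \frac{\tau}{\phi} - 1 \Big)\, \theta(\phi)\,
\big( e - |D\phi|^2 \big)\, d\mu_M \;\geq\; 0 \:,
\eeq
where the sign follows from~(\ref{theta}) and~(\ref{kato}).

Hence at every~$\sigma \in (0,1)$, the graph of~$F|_{(0,1)}$ has a supporting
line of slope~$m(\sigma)/\sigma$. Consequently, $F$ is convex on~$(0,1)$. It is
therefore differentiable outside a countable set, and its derivative is the
slope of the supporting line. Finally, $F$ is continuous at~$0$ and~$1$ by
dominated convergence, because~$D\phi=0$ on~$\{\phi=0\}$
and~$\Omega(1) = \bigcup_{\tau<1} \Omega(\tau)$. Thus~$F$ is convex
on~$[0,1] \supset [\tau_0, \tau_1]$.
\QED

\section{Application of the Refined Kato Inequality} \label{sec3}
For harmonic spinors, the constant in~(\ref{kato}) can be improved. This is
well known (see~\cite{CGH}), and we recall the short argument.

\begin{Lemma} \label{lemma2}
With~$\kappa = \frac{n}{n-1}$, the Witten spinor
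satisfies~$\kappa\, |D\phi|^2 \leq |\nabla \psi|^2$.
\end{Lemma}
\Proof At a point where~$D\phi \neq 0$, choose an orthonormal
frame~$s_1, \ldots, s_n$ with~$s_1$ parallel to~$D\phi$.
Then~$|D\phi| \leq |\nabla_1 \psi|$. The Dirac equation states that
$s_1 \cdot \nabla_1 \psi = -\sum_{i \geq 2} s_i \cdot \nabla_i \psi$, so that by
the Schwarz inequality,
\[ |\nabla_1 \psi|^2 \;\leq\; (n-1) \sum_{i \geq 2} |\nabla_i \psi|^2
\;=\; (n-1) \left( |\nabla \psi|^2 - |\nabla_1 \psi|^2 \right) . \]
Solving for~$|\nabla_1 \psi|^2$ gives the claim.
\QED

\noindent
{\em{Proof of Theorem~\ref{thm2}. }}
With~$\sigma$, $\tau$ and~$\theta$ as before, we apply Lemma~\ref{lemma1} to
\[ w(t) \;=\; \frac{\kappa\, \tau^\kappa}{t^{\kappa+1}}\: \theta(t) \:,\qquad
W(t) \;=\; \Big( \frac{\tau^\kappa}{\sigma^\kappa} - 1 \Big)\, \chi_{[0,\sigma)}(t)
+ \Big( \frac{\tau^\kappa}{t^\kappa} - 1 \Big)\, \theta(t) \:. \]
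The rearrangement which led to~(\ref{taylor}) now yields
\[ \kappa \big( F(\tau) - F(\sigma) \big)
- \frac{m(\sigma)}{\sigma^\kappa}\, (\tau^\kappa - \sigma^\kappa) \;=\;
\int_M \Big( \frac{\tau^\kappa}{\phi^\kappa} - 1 \Big)\, \theta(\phi)\,
\big( e - \kappa\, |D\phi|^2 \big)\, d\mu_M \:, \]
and the integral is non-negative by~(\ref{theta}) and Lemma~\ref{lemma2}.
Hence~$\kappa F$, viewed as a function of~$\tau^\kappa$, has supporting lines of
slope~$m(\sigma)/\sigma^\kappa$. It is therefore convex, and these slopes are
non-decreasing. For~$\sigma<\tau<1$ we conclude that
$m(\sigma)/\sigma^\kappa \leq m/\tau^\kappa$. Letting~$\tau \nearrow 1$ gives the
right inequality in~(\ref{decay}), the case of level one being trivial. The
left inequality follows by integrating Lemma~\ref{lemma2}.

To see that the exponent is optimal, let~$u-1$ be the Newtonian potential of a
smooth, non-negative radial density supported in the unit ball of~$\R^n$,
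normalized such that~$u = 1 + r^{2-n}$ for~$r \geq 1$. The metric
$g_{ij} = u^{\frac{4}{n-2}}\, \delta_{ij}$ satisfies all our assumptions, and by
conformal covariance its Witten spinors
are~$\psi = u^{-\frac{n-1}{n-2}}\, \psi_0$. For~$\tau<1$ close to one,
$\Omega(\tau)$ is a coordinate ball of radius~$r>1$. Integrating~(\ref{div})
over this ball, we find
\[ m(\tau) \;=\; \omega\, r^{n-1}\, u^2\, \phi\, \partial_r \phi
\;=\; (n-1)\, \omega\, u\, \phi^2 \;=\; (n-1)\, \omega\, \tau^\kappa \:, \]
where~$\omega$ is the area of the unit sphere. Since~$\Omega(1)=M$, the
limit~$\tau \nearrow 1$ shows that~$m = (n-1)\, \omega$.
Thus~$m(\tau) = m\, \tau^\kappa$ for all~$\tau$ close to one.
\QED

We close with a consequence for the curvature estimates of~\cite{F}. In
dimension three and for~$t_1 \in (0,1]$, \cite[Theorem~1.2]{F} provides an
exceptional set~$\Omega(t)$ with~$t \in [t_1/2, t_1]$ whose boundary has area at
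most~$2 \sqrt{F(t_1)\, V(t_1)}/t_1$, where~$V(t_1)$ is the volume
of~$\Omega(t_1)$. By~(\ref{decay}), this area is bounded by
\[ 2\, \sqrt{\frac{2}{3}\, m\, V(t_1)}\;\: t_1^{-1/4} \:, \]
improving the factor~$t_1^{-1}$ in~\cite[Corollary~1.3]{F} to~$t_1^{-1/4}$.

\end{document}
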